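\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.25in,textheight=9in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\C}{\mathfrak C}

\title{Indiscernible extraction from higher-arity definability of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Watson recently proved three indiscernible extraction results for theories with bounded $k$-splitting, two in ZFC and one at weakly compact cardinals. We obtain all three from a single short argument. The new ingredient is a $k$-ary form of definability of types, which follows from bounded $k$-splitting by one application of compactness. The argument also extends the sharper of the two ZFC results to infinite tuples.
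\end{abstract}
\maketitle

\section*{Introduction}

Long sequences have long indiscernible subsequences in stable theories, by a theorem of Shelah \cite{Shelah}, and in $k$-ary theories, by the Erd\H{o}s--Rado theorem \cite{ER}. In \cite{Hanson}, Hanson introduced a common generalization of these two classes, the theories with \emph{bounded $k$-splitting}, and showed that they admit indiscernible extraction at $k$-ineffable cardinals. He asked how far this could be improved.

Write $\kappa\to(\eta)_{T,\gamma,B}$ if each sequence $(a_i)_{i<\kappa}$ of $\gamma$-tuples has a $B$-indiscernible subsequence of order type $\eta$. Watson's answer \cite[Theorem 0.2]{Watson} is as follows.

\begin{theorem}[Watson]\label{thm:watson}
Let $T$ have bounded $k$-splitting. Let $\lambda$ be an infinite cardinal, $\gamma$ an ordinal, and $B$ a set of at most $\lambda$ parameters.
\begin{enumerate}
\item $\lambda\to(\lambda)_{T,\gamma,B}$ whenever $\lambda>|T|+|B|+|\gamma|$ is weakly compact.
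\item $\beth_k(\lambda)^+\to(\lambda^+)_{T,\gamma,B}$ whenever $\lambda\geq|T|+|B|+|\gamma|$.
\item $\beth_{k-1}(\lambda)^+\to(\lambda^++(k-1))_{T,n,B}$ whenever $\lambda^{|T|}=\lambda$ and $1\leq n<\omega$.
\end{enumerate}
For each $k\geq2$, weak compactness in \textup{(1)} cannot be weakened.
\end{theorem}

Watson first passes to an end-homogeneous subsequence, and then gives one argument for (1) and (2) and a longer one for (3). The longer argument counts the common extensions of a family of types, adjoins limit tuples in order to reduce to ordinary splitting, thins a stationary set three times, and applies Shelah's criterion for indiscernibility. Both arguments depend on Hanson's bound on the size of a non-$k$-splitting base \cite[Proposition 2.7]{Hanson}.

Here we prove Theorem~\ref{thm:watson} directly from the definition of bounded $k$-splitting. We show that every type in $k$ blocks of variables is definable by formulas which mention only $k-1$ of the blocks at a time (Lemma~\ref{lem:def}). Along a $(k-1)$-end-homogeneous sequence, Fodor's lemma makes the definition constant. A constant definition rewrites a formula about $m\geq k$ terms of the sequence using formulas about $m-1$ terms, so indiscernibility follows by induction (Lemma~\ref{lem:extract}). These two lemmas take the place of Facts 1.4 and 2.2 and Lemmas 2.4, 2.6 and 2.7 of \cite{Watson}.

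The argument proves (3) for tuples of any length, which makes (2) a corollary. It also settles a point of cardinal arithmetic. The type count used for (3) in \cite[Lemma 2.6]{Watson} gives the required bound only when $\lambda\geq2^{2^{|T|}}$, whereas we need only the stated hypothesis $\lambda^{|T|}=\lambda$.

Several ingredients are borrowed. For $k=1$, Lemma~\ref{lem:def} is Shelah's definability of types, and pressing down is a standard way to find indiscernibles in stable theories. We prove that lemma in a saturated extension of a pair $(M,A)$, a device used for NIP theories by Guingona \cite{Guingona} and by Chernikov and Simon \cite{CS}. Formulas omitting one block play a similar role in Tong's $k$-strong honest definitions \cite{Tong}. The plan of combining $(k-1)$-end-homogeneity with Fodor's lemma is Watson's, and the induction on $m$ is modeled on \cite[Proposition 2.2]{Hanson}. The extraction of end-homogeneous sets is classical, and the example showing optimality is Watson's. We include proofs of both.

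\medskip
\noindent\textbf{AI statement.}\quad
This paper, including its proofs, was produced by an AI system.

\section{Preliminaries}

We fix $1\leq k<\omega$ and a complete $L$-theory $T$ with monster model $\C$. As usual, $|T|=|L|+\aleph_0$. We also fix an ordinal $\gamma$ and put
$$
\tau=|T|+|\gamma|.
$$
Given a sequence $(a_i)_{i<\eta}$ of $\gamma$-tuples, $a_{<\alpha}$ is the set of all entries of the $a_i$ with $i<\alpha$. For finite $s\subseteq\eta$, the tuple $a_s$ lists the $a_i$ with $i\in s$ in increasing order of index. For sets of ordinals, $s<I$ means that each member of $s$ is below each member of $I$.

\begin{definition}[\cite{Hanson}]
Let $a=(a_0;\ldots;a_{k-1})$ be a tuple divided into $k$ blocks, and let $a_{\neq i}$ be the result of deleting the block $a_i$. The type $\tp(a/A)$ \emph{does not $k$-split over $C\subseteq A$} if all finite tuples $b,b'$ from $A$ satisfy
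$$
b\equiv_{Ca_{\neq i}}b'\text{ for all }i<k
\quad\Longrightarrow\quad b\equiv_{Ca}b'.
$$
We say $T$ has \emph{bounded $k$-splitting} if there is an infinite cardinal $\nu$ such that, for all finite $a$ and all $A$, there is $C\subseteq A$ with $|C|<\nu$ over which $\tp(a/A)$ does not $k$-split.
\end{definition}

We will use this hypothesis only to obtain definitions of the following kind. Let $x=(x_0;\ldots;x_{k-1})$ consist of $k$ blocks of variables of length $\gamma$. Let $y$ range over finite tuples from a separate countable list of variables, so that there are $\tau$ many $L$-formulas $\varphi(x;y)$.

\begin{definition}
A formula $\psi(x;y)$, possibly with parameters, \emph{omits a block} if for some $i<k$ it contains no variable from $x_i$. A \emph{$k$-definition} of a complete type $p(x)$ over $A$ is a map $d$ assigning to each $L$-formula $\varphi(x;y)$ a finite Boolean combination $d\varphi(x;y)$ of $L(A)$-formulas, each omitting a block, such that
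$$
\bigl(\varphi(x;b)\leftrightarrow d\varphi(x;b)\bigr)\in p
\qquad\text{for all }b\in A^{|y|}.
$$
\end{definition}

When $k=1$, the formula $d\varphi$ does not mention $x$, and $d$ is a definition of $p$ in the ordinary sense.

It is convenient to state end-homogeneity for arbitrary colorings.

\begin{definition}
Let $r<\omega$, and let $f$ be a function on $[\eta]^{<\omega}$. A set $H\subseteq\eta$ is \emph{$r$-end-homogeneous for $f$} if $f(s\cup I)=f(s\cup J)$ for all finite $s,I,J\subseteq H$ with $s<I\cup J$ and $|I|=|J|\leq r$. A sequence $(a_i)_{i<\eta}$ is \emph{$r$-end-homogeneous over $B$} if $\eta$ is $r$-end-homogeneous for $s\mapsto\tp(a_s/B)$. Equivalently,
\begin{equation}\label{eq:end}
a_I\equiv_{Ba_{<\alpha}}a_J
\qquad\text{whenever }I,J\subseteq[\alpha,\eta)\text{ and }|I|=|J|\leq r.
\end{equation}
\end{definition}

We need two textbook facts from set theory; see \cite{Jech}.

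\begin{fact}[Fodor]\label{fact:fodor}
Let $\sigma<\theta$ be infinite regular cardinals. Any function $g$ on $\{\alpha<\theta:\cf(\alpha)=\sigma\}$ satisfying $g(\alpha)<\alpha$ is constant on a set of size $\theta$.
\end{fact}

\begin{fact}\label{fact:wc}
An uncountable cardinal $\kappa$ is weakly compact, meaning that $\kappa\to(\kappa)^2_2$, exactly when it is strongly inaccessible and each tree of height $\kappa$ with levels of size less than $\kappa$ has a chain of order type $\kappa$.
\end{fact}

\section{Extraction in ZFC}

Both ZFC parts of Theorem~\ref{thm:watson} come from the following statement.

\begin{theorem}\label{thm:zfc}
Let $T$ have bounded $k$-splitting, and let $\lambda\geq|B|$ be an infinite cardinal with $\lambda^{|T|+|\gamma|}=\lambda$. Then
$$
\beth_{k-1}(\lambda)^+\to\bigl(\lambda^++(k-1)\bigr)_{T,\gamma,B}.
$$
\end{theorem}

We start with definability of types.

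\begin{lemma}\label{lem:def}
If $T$ has bounded $k$-splitting, then every complete type $p(x)$ over any set $A$ has a $k$-definition.
\end{lemma}

\begin{proof}
Fix $a\models p$ and an $L$-formula $\varphi(x;y)$. As $\varphi$ has only finitely many variables, we may assume that the blocks are finite. Let $\nu$ witness bounded $k$-splitting. Take a model $M\prec\C$ containing $Aa$, name $A$ by a new predicate $P$, and let $(M^*,A^*)\succeq(M,A)$ be $\nu$-saturated, with $M^*\prec\C$.

Choose $C\subseteq A^*$ with $|C|<\nu$ over which $\tp(a/A^*)$ does not $k$-split. Then no $y,y'$ from $P$ disagree on $\varphi(a;y)$ while agreeing on $\psi(a;y)$ for every $L(C)$-formula $\psi(x;y)$ that omits a block. These conditions on $y,y'$ use only parameters from $Ca$, so by saturation finitely many $\psi$ suffice. That is, there are $L$-formulas $\psi_j(x;y,z)$, $j<\ell$, each omitting a block, such that $(M^*,A^*)$ satisfies
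$$
\exists z\in P\ \forall y,y'\in P\
\Bigl[\,\bigwedge_{j<\ell}\bigl(\psi_j(a;y,z)\leftrightarrow\psi_j(a;y',z)\bigr)
\rightarrow\bigl(\varphi(a;y)\leftrightarrow\varphi(a;y')\bigr)\Bigr].
$$
By elementarity this holds in $(M,A)$, with some witness $c$ from $A$. For $b\in A^{|y|}$, the truth value of $\varphi(a;b)$ is therefore a fixed Boolean function of the truth values of the $\psi_j(a;b,c)$. Let $d\varphi$ be the corresponding combination of the $\psi_j(x;y,c)$.
\end{proof}

The next lemma is the main step in all three extraction results.

\begin{lemma}\label{lem:extract}
Let $T$ have bounded $k$-splitting. Let $\theta>|B|$ be an infinite regular cardinal with $\mu^\tau<\theta$ for all cardinals $\mu<\theta$, and let $\theta\leq\eta<\theta+k$. If a sequence $(a_i)_{i<\eta}$ of $\gamma$-tuples is $(k-1)$-end-homogeneous over $B$, then it has a $B$-indiscernible subsequence of order type $\eta$.
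\end{lemma}

\begin{proof}
Note that $\tau^+\leq2^\tau<\theta$. For $\alpha<\theta$ put $A_\alpha=Ba_{<\alpha}$, a set of size less than $\theta$. By \eqref{eq:end} at $\alpha+1$, all the tuples $a_I$ with $|I|=k$ and $\min I=\alpha$ have the same type $p_\alpha$ over $A_\alpha$. Let $d_\alpha$ be a $k$-definition of $p_\alpha$, given by Lemma~\ref{lem:def}.

Each $d_\alpha$ uses at most $\tau$ parameters. If $\cf(\alpha)=\tau^+$, they all lie in $A_\beta$ for some $\beta<\alpha$, and by Fact~\ref{fact:fodor} a single $\beta$ serves for $\theta$ many $\alpha$. There are at most $(|A_\beta|+\tau)^\tau<\theta$ maps from $L$-formulas to $L(A_\beta)$-formulas in our variables. Since $\theta$ is regular, there is a set $S\subseteq[\beta,\theta)$ of size $\theta$ on which $d_\alpha$ has a constant value $d$, with parameters in $A_\beta$.

The set $X=S\cup[\theta,\eta)$ has order type $\eta$. We show by induction on $m$ that all the $a_s$ with $s\in[X]^m$ have the same type over $A_\beta\supseteq B$. For $m<k$ this follows from \eqref{eq:end} at $\beta$.

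Let $m\geq k$, and consider an $L(A_\beta)$-formula in $m$ blocks. Write it as $\varphi(x;w,e)$, where $\varphi$ is an $L$-formula, $x$ consists of the last $k$ blocks, $w$ is a finite tuple of variables from the earlier blocks, and $e$ is a tuple from $A_\beta$. Given $s\in[X]^m$, let $I$ be the set of its last $k$ elements and let $\alpha=\min I$. Since $[\theta,\eta)$ has fewer than $k$ elements, $\alpha\in S$. Now $a_I$ realizes $p_\alpha$, which has $k$-definition $d$, and both $e$ and the entries of $a_s$ assigned to $w$ lie in $A_\alpha$. Hence
$$
a_s\models\varphi(x;w,e)\leftrightarrow d\varphi(x;w,e)
\qquad\text{for every }s\in[X]^m.
$$
The formula $d\varphi(x;w,e)$ is a Boolean combination of $L(A_\beta)$-formulas, each involving at most $m-1$ of the $m$ blocks. By induction, its truth value at $a_s$ does not depend on $s$. The same is then true of $\varphi(x;w,e)$.
\end{proof}

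It remains to supply end-homogeneous sequences. This is the ramification argument of Erd\H{o}s and Rado \cite{ER}, which we give using the canonical partition tree; see \cite{HL}, and compare \cite[Lemma 2.3 and Theorem 3.1]{Watson}. Case (b) is for the next section.

\begin{lemma}\label{lem:tree}
Let $r<\omega$, let $\lambda$ be infinite, and let $f$ be a function on $[\kappa]^{<\omega}$ with at most $2^\lambda$ values. There is an $r$-end-homogeneous set for $f$
\begin{enumerate}
\item[(a)] of order type $\lambda^++r$, if $\kappa=\beth_r(\lambda)^+$;
\item[(b)] of order type $\kappa$, if $\kappa>\lambda$ is weakly compact.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $r$. For $r=0$ take all of $\kappa$, so suppose $r\geq1$. For $\delta<\kappa$, define $H_\delta\subseteq\delta$ by recursion on $\alpha<\delta$:
$$
\alpha\in H_\delta\quad\Longleftrightarrow\quad
f(s\cup\{\alpha\})=f(s\cup\{\delta\})\text{ for all finite }s\subseteq H_\delta\cap\alpha.
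$$
If $\alpha\in H_\delta$, the recursions for $H_\alpha$ and $H_\delta$ apply the same test at each stage below $\alpha$, so $H_\alpha=H_\delta\cap\alpha$. Thus $\kappa$ carries a tree order in which $H_\delta$ is the set of predecessors of $\delta$. By the displayed condition, every chain is $1$-end-homogeneous.

Suppose $\delta$ is on level $\xi$, and let $h:\xi+1\to H_\delta\cup\{\delta\}$ be the increasing enumeration. Put $g(u)=f(h[u]\cup\{\delta\})$ for finite $u\subseteq\xi$. For each $\zeta\leq\xi$, the ordinal $h(\zeta)$ is the least $\alpha$ above all of $h[\zeta]$ such that $f(h[u]\cup\{\alpha\})=g(u)$ for all finite $u\subseteq\zeta$. So $g$ determines $h$, and hence $\delta$. It follows that level $\xi$ has at most $2^{\lambda+|\xi|}$ nodes.

In case (a), put $\mu=\beth_{r-1}(\lambda)$. The levels below $\mu^+$ contain at most $2^\mu<\kappa$ nodes in total, so there is a chain $H$ of order type $\mu^++1$. In case (b), all levels have size less than $\kappa$, so the tree has height $\kappa$ by regularity, and Fact~\ref{fact:wc} gives a chain $H$ of order type $\kappa$.

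Let $H^-$ be $H$ without its maximum, if it has one. For finite $s\subseteq H^-$, let $f'(s)$ be the common value of $f(s\cup\{\alpha\})$ for $\alpha\in H$ above $s$. By induction, $f'$ has an $(r-1)$-end-homogeneous set $K\subseteq H^-$, of order type $\lambda^++(r-1)$ in case (a) and $\kappa$ in case (b). Since $f(t)=f'(t\setminus\{\max t\})$ for all nonempty finite $t\subseteq H$, the set $K\cup(H\setminus H^-)$ is $r$-end-homogeneous for $f$. It has the required order type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
Since $\tau+|B|\leq\lambda$, the coloring $s\mapsto\tp(a_s/B)$ of the given sequence has at most $2^\lambda$ values. Lemma~\ref{lem:tree}(a) gives a subsequence of order type $\eta=\lambda^++(k-1)$ which is $(k-1)$-end-homogeneous over $B$. As $\lambda^\tau=\lambda$, Lemma~\ref{lem:extract} applies to it with $\theta=\lambda^+$.
\end{proof}

Taking $\gamma=n$ gives Theorem~\ref{thm:watson}(3). Part (2) is contained in the next statement, which extends \cite[Corollary 2.8]{Watson} and is derived by the same substitution.

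\begin{corollary}
If $T$ has bounded $k$-splitting and $\lambda\geq|T|+|B|+|\gamma|$, then
$$
\beth_k(\lambda)^+\to\bigl((2^\lambda)^++(k-1)\bigr)_{T,\gamma,B}.
$$
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:zfc} at $2^\lambda$, noting that $(2^\lambda)^\tau=2^\lambda$ and $\beth_{k-1}(2^\lambda)=\beth_k(\lambda)$.
\end{proof}

\section{Extraction at Weakly Compact Cardinals}

The same lemmas give Theorem~\ref{thm:watson}(1).

\begin{theorem}
If $T$ has bounded $k$-splitting and $\kappa>|T|+|B|+|\gamma|$ is weakly compact, then $\kappa\to(\kappa)_{T,\gamma,B}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tree}(b) to $s\mapsto\tp(a_s/B)$, with $\lambda=\tau+|B|$, to get a subsequence of order type $\kappa$ which is $(k-1)$-end-homogeneous over $B$. Since $\kappa$ is strongly inaccessible, Lemma~\ref{lem:extract} applies to it with $\theta=\eta=\kappa$.
\end{proof}

We finish with Watson's example for optimality. Let $k\geq2$ and let $T$ be the theory of the random graph. If $b\equiv_{a_{\neq i}}b'$ for all $i<k$, then $b\equiv_{a_j}b'$ for all $j<k$, and so $b\equiv_ab'$ by quantifier elimination in a binary relational language. Thus no type $k$-splits over $\varnothing$, and $T$ has bounded $k$-splitting. Now suppose that $\kappa$ is uncountable and $\kappa\to(\kappa)_{T,1,\varnothing}$. Any graph on $\kappa$ is an induced subgraph of a model of $T$, and an indiscernible subsequence of its vertices is a clique or an independent set. Therefore $\kappa\to(\kappa)^2_2$, that is, $\kappa$ is weakly compact. This completes the proof of Theorem~\ref{thm:watson}.

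\end{document}
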